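\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\kk{\Bbbk}
\newcommand\EE{\mathbb E}
\newcommand\ZZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cW{\mathcal W}
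\newcommand\cX{\mathcal X}
\newcommand\one{\mathbf 1}
\newcommand\Ex{\operatorname{Ex}}
\newcommand\Tens{\operatorname{Tens}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Vect{\operatorname{Vec}}
\newcommand\Comod{\operatorname{Comod}}
\renewcommand\o\otimes

\title{Free products and free extensions of tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that locally finite tensor categories over an algebraically closed field, semisimple or not, have coproducts, and more generally amalgamated free products over fusion subcategories of non-zero dimension. We also show that any locally finite abelian category can be freely adjoined to such a tensor category. The only choice to be made is where the continuants of each new simple object first vanish. The abelian envelope found by Flake--Gruber--Heidersdorf \cite{FGH} is the case of one object, adjoined to vector spaces, whose continuants never vanish. As an application, every locally finite tensor category embeds into a hereditary one with the same simple objects. The proofs glue Deligne products by Milnor patching.
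\end{abstract}

\maketitle

\section{Introduction}

Groups, rings and Hopf algebras are often given by universal properties, as free objects, free products or amalgams. For tensor categories, which are both abelian and rigid monoidal, these constructions are problematic. Generators and relations produce a linear monoidal category, but it is rarely abelian, and there is no evident way to add kernels and cokernels while keeping the tensor product exact. This is the problem of \emph{abelian envelopes}. Its solutions in particular cases include the categories of \cite{EHS} and \cite{BEO}.

By a theorem of Coulembier \cite{Cou}, the faithful monoidal functors from a rigid monoidal category to tensor categories are classified by a set of \emph{local} abelian envelopes. This set can be empty or infinite, and the theorem does not describe its members explicitly. The criterion of \cite{CEOP} decides when there is an envelope with the quotient property. Recently, Flake, Gruber and Heidersdorf \cite{FGH} showed that the free rigid monoidal category on one object, which fails this criterion, still has an abelian envelope $\cB$. Their construction depends on a highest weight structure particular to that example.

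We show that universal tensor categories exist for free constructions with arbitrary input. The first result is an analogue of Schreier's theorem on amalgams of groups.

\begin{introtheorem}\label{A}
Let $\cE$ be a fusion category with $\dim\cE\neq0$, and let $(\cC_i)_{i\in I}$ be locally finite tensor categories containing $\cE$ as a tensor subcategory. There is a locally finite tensor category $\ast_\cE\,\cC_i$ containing all $\cC_i$ as tensor subcategories, with the following property. For every tensor category $\cT$, restriction identifies $\Tens(\ast_\cE\,\cC_i,\cT)$ with the groupoid of tensor functors $\cE\to\cT$ equipped with an extension to each $\cC_i$.

For $\cE=\Vect$ this is the coproduct of the $\cC_i$. Its simple objects are, without repetition, the products $L_1\o\dots\o L_n$ with $n\ge0$, where $\one\neq L_j\in\Irr\cC_{i_j}$ and $i_j\neq i_{j+1}$.
\end{introtheorem}

The condition $\dim\cE\ne0$ always holds in characteristic zero \cite{ENO}. The categories $\cC_i$ need not be semisimple, have projective objects, or admit fibre functors.

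The second result adjoins new objects and morphisms. For a non-zero object $X$ of a tensor category, let $\EE_m(X)$ be the continuant complexes of Coulembier--Etingof \cite{CE}. Let $N(X)\in\{3,4,\dots,\infty\}$ be the least $N$ such that $\EE_{N-1}(X)$ is acyclic.

\begin{introtheorem}\label{B}
Let $\cC$ be a locally finite tensor category, $\cA^\circ\subset\cA$ an embedding of locally finite abelian categories, and $J\colon\cA^\circ\to\cC$ an exact functor. Choose any function
$$\nu\colon\Irr\cA\setminus\Irr\cA^\circ\longrightarrow\{3,4,\dots,\infty\}.$$
There is a locally finite tensor category $\cC\langle\cA,\nu\rangle$ containing $\cC$ as a tensor subcategory, with an exact functor from $\cA$ that extends $J$ and is an embedding if $J$ is. For every tensor category $\cT$, restriction identifies $\Tens(\cC\langle\cA,\nu\rangle,\cT)$ with the groupoid of triples consisting of
\begin{itemize}
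\item a tensor functor $F\colon\cC\to\cT$,
\item an exact functor $G\colon\cA\to\cT$ with $N(GL)=\nu(L)$ for all $L\in\Irr\cA\setminus\Irr\cA^\circ$, and
\item an isomorphism $G|_{\cA^\circ}\cong FJ$.
\end{itemize}
\end{introtheorem}

For $\cC=\Vect$ and $\cA^\circ=0$, this classifies all exact faithful functors from $\cA$ to tensor categories. If also $\cA=\Vect$, we get tensor categories $\cB_3,\cB_4,\dots,\cB_\infty$ in every characteristic. Every non-zero object of every tensor category is the image of the generator of exactly one of them, and $\cB_\infty=\cB$.

When there are no new simple objects, Theorem~\ref{B} lets us change the homological algebra of a tensor category while keeping its Grothendieck ring.

\begin{introtheorem}\label{C}
Every locally finite tensor category is a tensor subcategory of a locally finite tensor category that has the same simple objects and satisfies $\Ext^n=0$ for all $n\ge2$.
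\end{introtheorem}

This applies, for instance, to the higher Verlinde categories of \cite{BEO}.

Free products are well known in semisimple settings: see \cite{Wa} for compact quantum groups, \cite{BJ,IMP} for planar algebras and unitary categories, and \cite{Po} for amalgamation in subfactor theory. For Hopf algebras one has coproducts and the free Hopf algebras of \cite{Ta,Sch}, whose comodules were studied in \cite{Bi,Ch}. These constructions use semisimplicity or a fibre functor. In Theorems~\ref{A} and~\ref{B}, it is not clear in advance that the given data map to any tensor category at all. To our knowledge, the three theorems are new in the stated generality.

The proof has two parts. First, we filter the monoidal category given by generators and relations by word length, as Cohn \cite{Co} did for rings and Schwede--Shipley \cite{SS} did for monoids. Each step attaches a product of abelian categories along its faces. Milnor's patching theorem \cite{Mi} allows the same attachments to be made among locally finite abelian categories, and the result is rigid. This gives Theorems~\ref{A} and~\ref{C}. Second, we obtain $\cB_N$ as a Serre quotient of a non-rigid subcategory of $\cB$ and deduce Theorem~\ref{B}. Only the second part uses \cite{FGH}.

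We leave two points open.

\begin{question}
(a) Which other tensor categories can take the place of $\cE$ in Theorem~\ref{A}?

(b) By Corollary~\ref{cor:env}, $\ast_\cE\,\cC_i$ is the weak abelian envelope of the pseudo-abelian monoidal subcategory generated by the $\cC_i$. Is that subcategory full, and when does the quotient property hold?
\end{question}

\subsection*{Conventions}
We work over an algebraically closed field $\kk$. Categories and functors are $\kk$-linear, and abelian categories other than ind-completions are essentially small. $\Vect$ and $\Comod H$ denote finite-dimensional vector spaces and comodules.

As in \cite{CEOP,FGH}, a tensor category is an abelian rigid monoidal category with $\operatorname{End}(\one)=\kk$. A tensor functor is an exact monoidal functor, and these form groupoids $\Tens(\cC,\cT)$. No finiteness condition is imposed on the targets $\cT$.

An abelian category $\cA$ is \emph{locally finite} if its objects have finite length and its morphism spaces are finite-dimensional. Its set of isomorphism classes of simple objects is $\Irr\cA$. An \emph{embedding}, written $\cA\subset\cB$, is an exact fully faithful functor whose essential image is closed under subquotients. Tensor subcategories are always embedded in this sense.

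Fibre products of categories are $2$-categorical unless we call them strict. The left and right duals of $X$ are $X^*$ and ${}^*X$, with evaluations $X^*\o X\to\one$ and $X\o{}^*X\to\one$.

\section{Gluing abelian categories}

We write $\Ex(\cA,\cX)$ for the category of exact functors and all natural transformations.

\begin{definition}
Let $W$ assign a category $W(\cX)$ to each abelian category $\cX$, $2$-functorially with respect to exact functors. A locally finite category $\cU$ \emph{represents} $W$ if some object of $W(\cU)$ induces equivalences $\Ex(\cU,\cX)\simeq W(\cX)$ for all $\cX$.
\end{definition}

We use the following standard facts, see \cite[Sections~1.9--1.11]{EGNO} and \cite[Section~5]{De}. A locally finite category has an exact faithful functor to $\Vect$, and any such functor identifies it with $\Comod H$ for a coalgebra $H$. Functors compatible with these identifications come from coalgebra maps, and embeddings correspond to injective maps. Since $\kk$ is algebraically closed, the Deligne product
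$$\Comod H_1\boxtimes\dots\boxtimes\Comod H_n=\Comod(H_1\o\dots\o H_n)$$
represents the \emph{multi-exact} functors, that is, the functors of $n$ variables that are linear and exact in each. Its simple objects are the external products of simple objects.

\begin{lemma}\label{lem:milnor}
Let $A\subset B$ be coalgebras, let $A\to C$ be a coalgebra map, and let $D=B\sqcup_AC$ be the pushout. Then $\Comod D$ represents
$$\Ex(\Comod B,-)\times_{\Ex(\Comod A,-)}\Ex(\Comod C,-).$$
The simple $D$-comodules are, without repetition, the simple $C$-comodules and the simple $B$-comodules that are not $A$-comodules.
\end{lemma}

\begin{proof}
The pushout is computed in vector spaces. It is therefore the directed union of the pushouts $B'\sqcup_{A\cap B'}C'$, where $B'\subset B$ and $C'\subset C$ are finite-dimensional subcoalgebras and $C'$ contains the image of $A\cap B'$. As $\Ex(-,\cX)$ turns directed unions into limits, we may assume that all four coalgebras are finite-dimensional. Then $D^*=B^*\times_{A^*}C^*$ as algebras, and $B^*\to A^*$ is surjective.

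Let $R$ be a finite-dimensional algebra. Evaluation at $R$ identifies exact functors from finite-dimensional right $R$-modules to $\cX$ with \emph{flat} left $R$-module objects $P$ in $\cX$, meaning that $-\o_RP$ is exact. Precomposition with restriction of scalars corresponds to extension of scalars. So we must show that
$$P\longmapsto(B^*\o_{D^*}P,\ C^*\o_{D^*}P)$$
is an equivalence from flat $D^*$-module objects to pairs $(P_B,P_C)$ of flat module objects with an identification of their extensions to $A^*$.

Without the flatness conditions, this functor has a right adjoint, the fibre product of $P_B$ and $P_C$ over their common extension. We need to know that the adjoint preserves flatness, and that the unit and counit are invertible on flat objects. All these constructions are finite limits and colimits. Hence the assertions can be tested with an exact faithful functor from $\cX$ to all vector spaces, such as $\Hom(-,Q)^*$ for an injective cogenerator $Q$ of $\Ind\cX$. Flat modules over a finite-dimensional algebra are projective, so the assertions become Milnor's patching theorem for projective modules \cite[Theorems~2.1--2.3]{Mi}.

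Finally, $\mathfrak a=\ker(B^*\to A^*)$ is also the kernel of the surjection $D^*\to C^*$. Over either of $B^*$ and $D^*$, restriction identifies the simple modules not killed by $\mathfrak a$ with the simple modules of the non-unital ring $\mathfrak a$ on which it acts non-trivially. This proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $\cA\subset\cB$ and $\cC$ be locally finite, and let $j\colon\cA\to\cC$ be exact. Then $\Ex(\cB,-)\times_{\Ex(\cA,-)}\Ex(\cC,-)$ is represented by a locally finite category $\cD$. Moreover:
\begin{enumerate}
\item[(a)] $\cC\to\cD$ is an embedding, and $\Irr\cD=\Irr\cC\sqcup(\Irr\cB\setminus\Irr\cA)$.
\item[(b)] If $j$ is faithful, $\cB'\subset\cB$, and $j$ is an embedding on $\cA\cap\cB'$, then $\cB'\to\cD$ is an embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $j$ is faithful. Choose an exact faithful functor $\omega\colon\cC\to\Vect$. Then $\omega j\cong\Hom(-,Q)^*$ for an injective object $Q\in\Ind\cA$ whose socle contains each simple object of $\cA$ with finite positive multiplicity. Let $Q'$ be the injective hull in $\Ind\cB$ of the sum of $Q$ and one copy of each simple object outside $\cA$. The largest subobject of $Q'$ in $\Ind\cA$ is $Q$. Hence $\Hom(-,Q')^*$ is an exact faithful functor $\cB\to\Vect$ extending $\omega j$.

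These functors give coalgebras as in Lemma~\ref{lem:milnor}, and we set $\cD=\Comod D$. The map $C\to D$ is injective, and the kernel of $B\to D$ equals the kernel of $A\to C$. This proves (a) and (b).

In general, choose an exact faithful functor $\omega'\colon\cA\to\Vect$ and apply the first case to $(j,\omega')\colon\cA\to\cC\oplus\Vect$. Let $\cD$ be the quotient of the resulting category by the Serre subcategory generated by the simple object of the summand $\Vect$. It has the required universal property and simple objects. Objects of $\cC$ have no composition factor in this Serre subcategory, so the quotient changes neither their morphisms nor their subobjects.
\end{proof}

Recall that a functor $p$ is an \emph{isofibration} if every isomorphism $p(x)\cong y$ lifts to an isomorphism starting at $x$. Strict fibre products along isofibrations, and strict limits of towers of isofibrations, agree with their $2$-categorical versions. Iterating Proposition~\ref{prop:glue} therefore gives the following.

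\begin{corollary}\label{cor:tower}
Let $W$ be the strict limit of a tower $\dots\to W_1\to W_0$, where $W_0$ is represented by $\cU_0$. Assume that $W_n$ is a strict fibre product $W_{n-1}\times_{\partial Z_n}Z_n$ for each $n\ge1$, where $Z_n\to\partial Z_n$ is an isofibration represented by an embedding $\partial\cK_n\subset\cK_n$. Then $W$ is represented by the union $\cU$ of a chain $\cU_0\subset\cU_1\subset\cdots$, where $\cU_n$ represents $W_n$, and
$$\Irr\cU=\Irr\cU_0\sqcup\bigsqcup_{n\ge1}(\Irr\cK_n\setminus\Irr\partial\cK_n).$$
\end{corollary}

The pairs $\partial\cK\subset\cK$ that we need come from the following situation.

\begin{definition}
A \emph{cube} is a product $\cA_1\times\dots\times\cA_n$ of small locally finite categories, with embedded full subcategories $\cA_j^\circ\subset\cA_j$ given for some of the indices $j$. For these $j$, the $j$-th \emph{face} is obtained by replacing $\cA_j$ with $\cA_j^\circ$. Let $Z(\cX)$ be the category of multi-exact functors from the cube to $\cX$. Let $\partial Z(\cX)$ be the category of families of multi-exact functors on the faces that are equal on the intersections of faces.
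\end{definition}

Here and below, natural transformations are subject to the same equalities as the functors.

\begin{lemma}\label{lem:cube}
Restriction $Z\to\partial Z$ is an isofibration. It is represented by $\partial\cK\subset\cK$, where $\cK=\cA_1\boxtimes\dots\boxtimes\cA_n$ and $\partial\cK$ is generated by the faces under direct sums and subquotients. A simple object $L_1\boxtimes\dots\boxtimes L_n$ lies in $\partial\cK$ if and only if $L_j\in\Irr\cA_j^\circ$ for some $j$.
\end{lemma}

\begin{proof}
To lift an isomorphism given on the faces, extend it by identities on the other objects of the cube and transport the functor along it.

Write $\cA_j=\Comod H_j$, and let $H_j^\circ\subset H_j$ correspond to $\cA_j^\circ$. For a set $S$ of indices of faces, let $H_S\subset H_1\o\dots\o H_n$ be obtained by using $H_j^\circ$ for $j\in S$. Then $\Comod H_S$ represents multi-exact functors on the corresponding intersection of faces. We claim that compatible families on the intersections for $S_1,\dots,S_r$ are represented by the comodules over $H_{S_1}+\dots+H_{S_r}$.

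Bases of the $H_j$ adapted to the $H_j^\circ$ show that
$$H_{S_r}\cap\sum_{l<r}H_{S_l}=\sum_{l<r}H_{S_l\cup S_r}.$$
The sum of two subcoalgebras is their pushout over their intersection. So the claim follows by induction on $r$ from Lemma~\ref{lem:milnor}, the restriction functors being isofibrations as above. Taking the $S_l$ to be the singletons gives the second assertion. The last one holds because a simple subcoalgebra of a sum of subcoalgebras lies in one of them.
\end{proof}

It remains to put a tensor structure on the glued category. Let $\cP$ be a small linear monoidal category with a class of \emph{marked} sequences $P'\to P\to P''$, stable under tensoring with objects on either side. We call a functor from $\cP$ to an abelian category \emph{exact} if it sends the marked sequences to short exact sequences.

\begin{proposition}\label{prop:monoidal}
Assume that $\iota\colon\cP\to\cU$ represents the exact functors on $\cP$ and that $\iota(\one)$ is simple. Assume also that $\cU$ is generated under extensions and direct summands by objects $\iota(P)$, where $P$ has left and right duals in $\cP$. Then $\cU$ is a tensor category and $\iota$ is monoidal. For every tensor category $\cT$, restriction identifies $\Tens(\cU,\cT)$ with the category of exact monoidal functors $\cP\to\cT$.
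\end{proposition}

\begin{proof}
We first claim that restriction is an equivalence between multi-exact functors on $\cU^m$ and on $\cP^m$. To see this, extend one variable at a time. We must check that exactness in the other variables is preserved. A marked or short exact sequence in another variable gives a sequence $G'\to G\to G''$ of exact functors on $\cU$ that is short exact on $\iota(\cP)$. Its composite vanishes because restriction is faithful. The objects on which it is short exact are closed under extensions and summands, so they exhaust $\cU$.

By the claim, $\iota(-\o-)$ extends to a biexact functor $\cU\times\cU\to\cU$. The associator and the unitors extend uniquely, and the pentagon and triangle identities hold because they hold on $\cP$. In the same way, monoidal structures on exact functors to $\cT$ extend uniquely, and so do monoidal natural transformations.

Duals pass to direct summands, so it remains to show that they pass to extensions. Let $[X,-]$ be the right adjoint of $-\o X$ on $\Ind\cU$. Then $X$ has a left dual if and only if the canonical maps $Y\o[X,\one]\to[X,Y]$ are invertible, and in that case $[X,-]$ is exact. Let $0\to X'\to X\to X''\to0$ be exact, where $X'$ and $X''$ have left duals in $\cU$. Consider
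$$0\to[X'',Y]\to[X,Y]\to[X',Y]\to0.$$
For injective $Y$ this sequence is exact, since it becomes exact under every functor $\Hom(V,-)$. Taking injective resolutions and using that $[X'',-]$ is exact, we see that it is exact for all $Y$. In particular $[X,\one]\in\cU$. The five lemma now shows that $X$ has a left dual. The argument for right duals is symmetric.
\end{proof}

\section{Free extensions and free products}

Small strict monoidal linear categories are the monoids in the cocomplete closed symmetric monoidal category of small linear categories. Their colimits are therefore described by words, just as for algebras over a commutative ring.

We always use strict models whose monoid of objects is free, as provided by Mac Lane's strictification. A monoidal functor from such a model to a strict monoidal category is isomorphic to a strict functor, and the isomorphism can be prescribed on the free generators. Monoidal natural transformations between strict functors are strict monoidal functors to the arrow category. It follows that the two strict colimits below, whose monoids of objects are again free, have the corresponding universal properties for arbitrary monoidal functors.

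We begin with the case of Theorem~\ref{B} without new simple objects.

\begin{theorem}\label{thm:ext}
Theorem~\ref{B} holds when $\Irr\cA^\circ=\Irr\cA$. The resulting category $\cC\langle\cA\rangle$ has the same simple objects as $\cC$.
\end{theorem}

\begin{proof}
Regard $\cA^\circ$ as a full subcategory of $\cA$. Let $\cP$ be the strict monoidal category generated by $\cC$ and by a functor $\cA\to\cP$ that equals $J$ on $\cA^\circ$. Mark the short exact sequences of $\cC$ and $\cA$, and their tensor products with objects of $\cP$. Exact monoidal functors $\cP\to\cT$ then correspond to the triples in Theorem~\ref{B}.

An exact functor $\cP\to\cX$ is a sequence $(\Phi_n)_{n\ge0}$ of multi-exact functors on the cubes $\cC\times(\cA\times\cC)^n$ such that
\begin{equation}\label{eq:face}
\Phi_n(\dots,X_{j-1},A_j,X_j,\dots)=\Phi_{n-1}(\dots,X_{j-1}\o JA_j\o X_j,\dots)
\end{equation}
as functors on the face $A_j\in\cA^\circ$, for $1\le j\le n$. Let $W_n(\cX)$ be the category of the truncated sequences $(\Phi_0,\dots,\Phi_n)$, so that $W_0$ is represented by $\cC$.

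The right-hand sides of \eqref{eq:face} agree on intersections of faces, by the same equations for $n-1$. Hence $W_n=W_{n-1}\times_{\partial Z}Z$, with $Z$ and $\partial Z$ taken for the $n$-th cube. By Lemma~\ref{lem:cube} and Corollary~\ref{cor:tower}, the exact functors on $\cP$ are represented by a category $\cC\langle\cA\rangle\supset\cC$. For $n\ge1$, all simple objects of the Deligne product lie in $\partial\cK$. So $\Irr\cC\langle\cA\rangle=\Irr\cC$, and Proposition~\ref{prop:monoidal} applies.

If $J$ is an embedding, the first attaching functor $\cC\boxtimes\cA^\circ\boxtimes\cC\to\cC$ is faithful, since it is exact and kills no simple object. Proposition~\ref{prop:glue}(b), applied to $\one\boxtimes\cA\boxtimes\one$, shows that $\cA\to\cC\langle\cA\rangle$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Every locally finite category embeds into the category of finite-dimensional comodules over the path coalgebra of its $\Ext$-quiver \cite{CM}. The latter has the same simple objects and satisfies $\Ext^2=0$.

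Start from the given tensor category $\cC_0$. Choose such an embedding $\cC_m\subset\cA_m$ and set $\cC_{m+1}=\cC_m\langle\cA_m\rangle$, with $J$ the identity of $\cC_m$. The union of the $\cC_m$ is a locally finite tensor category with the same simple objects as $\cC_0$. Any Yoneda $2$-extension in it lies in some $\cC_m$. It is trivial in $\cC_{m+1}$, because $\cC_m\to\cC_{m+1}$ factors through $\cA_m$ by exact functors. Hence $\Ext^2=0$, and the higher groups vanish as well.
\end{proof}

\medskip

Now let $\cE$ and $(\cC_i)_{i\in I}$ be as in Theorem~\ref{A}, with $0\notin I$, and set $\cC_0=\cE$. We choose strict models in which the objects of $\cE$ are the words in an alphabet $S_0$, the objects of $\cC_i$ are the words in $S_0\sqcup S_i$, and $\cE$ is a full strict monoidal subcategory of each $\cC_i$.

A sequence $t=(t_1,\dots,t_n)$ in $I$ is \emph{alternating} if $t_j\neq t_{j+1}$ for all $j$. It defines a cube $\cC_{t_1}\times\dots\times\cC_{t_n}$, with the subcategory $\cE$ in every position. A functor $\Phi$ on this cube, or a compatible family on its faces, is \emph{balanced} if for $1\le j<n$ we have
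\begin{equation}\label{eq:bal}
\Phi(\dots,X_j\o E,X_{j+1},\dots)=\Phi(\dots,X_j,E\o X_{j+1},\dots)
\end{equation}
as functors of the $X_l$ and of $E\in\cE$. Let $Z_t$ and $\partial Z_t$ be the balanced versions of $Z$ and $\partial Z$. The next lemma adapts the description of relative Deligne products by module categories, cf.~\cite{DSS}.

\begin{lemma}\label{lem:bal}
Restriction $Z_t\to\partial Z_t$ is an isofibration represented by an embedding $\partial\cK_t\subset\cK_t$. The category $\cK_t$ is generated by the image of the cube under extensions and direct summands. If $\cE=\Vect$, the embedding is that of Lemma~\ref{lem:cube}.
\end{lemma}

\begin{proof}
View an object of the cube as a word with $n-1$ commas. A \emph{move} shifts one comma to the right past a letter from $S_0$. Moves and their inverses preserve each face. So the transport of structure in Lemma~\ref{lem:cube} preserves \eqref{eq:bal}, and restriction is an isofibration.

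A \emph{balancing} of $\Phi$ is a family of natural isomorphisms between the two sides of \eqref{eq:bal} that are unital and multiplicative in $E$ and commute for different $j$. Every sequence of moves terminates, and two different moves available at the same object commute. Hence each object has a unique terminal form, and a balancing gives a well-defined isomorphism from the value of $\Phi$ at an object to its value at the terminal form. Transport along these isomorphisms turns the balancing into the identity. Thus balanced functors are equivalent to functors with a balancing, both on the cube and on its faces.

Let $\partial\cK\subset\cK$ be as in Lemma~\ref{lem:cube}. The category $(\cE^{\mathrm{rev}}\boxtimes\cE)^{\boxtimes(n-1)}$ acts on $\cK$ and preserves $\partial\cK$, with the $j$-th factor acting on the two sides of the $j$-th comma. Let $R$ be the external product of $n-1$ copies of the canonical algebra
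$$\bigoplus_{E\in\Irr\cE}E\boxtimes{}^*E\ \in\ \cE^{\mathrm{rev}}\boxtimes\cE.$$
By adjunction, natural maps $\Phi(X\o E,Y)\to\Phi(X,E\o Y)$ correspond to dinatural maps $\Phi(X\o E,{}^*E\o Y)\to\Phi(X,Y)$. Under this correspondence, balancings of an exact functor $\Phi$ on $\cK$ or $\partial\cK$ are the right actions of the monad $R\o-$ on $\Phi$; invertibility is automatic because $\cE$ is rigid. Such an action is the same as an extension of $\Phi$ to the category of free $R$-modules.

Since $\dim\cE\neq0$, the algebra $R$ is separable \cite[Section~2.6]{DSS}. So every $R$-module $M$ is naturally a direct summand of the free module $R\o M$. Therefore $\Phi$ extends uniquely to all $R$-modules, and the extension is exact if and only if $\Phi$ is.

We can thus take $\cK_t$ and $\partial\cK_t$ to be the categories of $R$-modules in $\cK$ and $\partial\cK$. Each $R\o M$ is filtered by free modules on simple objects of $\cK$, and these lie in the image of the cube. If $\cE=\Vect$, then $R=\one$.
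\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\cP$ be the strict amalgam of the $\cC_i$ over $\cE$. Mark the short exact sequences of the $\cC_i$ and their tensor products with objects of $\cP$. An exact functor $\cP\to\cX$ is a family of multi-exact functors $\Phi_s$ on $\cC_{s_1}\times\dots\times\cC_{s_r}$, indexed by the non-empty sequences $s$ in $I\sqcup\{0\}$, such that:
\begin{enumerate}
\item[(i)] restricting the $j$-th variable of $\Phi_s$ to $\cE$ gives $\Phi_{s'}$, where $s'$ is $s$ with $s_j$ replaced by $0$;
\item[(ii)] if $s_j=s_{j+1}$, then $\Phi(\dots,X_j,X_{j+1},\dots)=\Phi(\dots,X_j\o X_{j+1},\dots)$.
\end{enumerate}
Deleting the zeros from $s$ and then merging equal neighbours gives an alternating sequence, the \emph{reduction} of $s$. We call its length the \emph{height} of $s$. Neither operation in (i) and (ii) increases the height. Let $W_n(\cX)$ be the category of families indexed by the sequences of height at most $n$. Then $W_0$ is represented by $\cE$. We claim that for $n\ge1$,
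\begin{equation}\label{eq:step}
W_n=W_{n-1}\times_{\prod_t\partial Z_t}\prod_tZ_t,
\end{equation}
where $t$ runs through the alternating sequences of length $n$.

Fix an object of $W_{n-1}(\cX)$. Relation (i) prescribes $\Phi_t$ on the faces of its cube. The prescribed functors are compatible and balanced, by the relations in smaller height. Now let $s$ have reduction $t$. Cut $s$ into $n$ consecutive blocks so that the non-zero entries of the $j$-th block equal $t_j$. The relations force $\Phi_s$ to be the composite of $\Phi_t$ with multiplication within the blocks. This is independent of the cut, for all $s$, exactly when $\Phi_t$ is balanced.

Conversely, suppose $\Phi_t$ is balanced with the prescribed faces, and define $\Phi_s$ by this formula. Then (ii) holds. Relation (i) holds by definition if the block containing $s_j$ has another non-zero entry. Otherwise the whole block is multiplied into $\cE$, and (i) follows from the condition on that face of $\Phi_t$ and the relations in smaller height. The same reasoning applies to natural transformations, which proves \eqref{eq:step}.

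By Lemma~\ref{lem:bal}, we can apply Corollary~\ref{cor:tower} with $\cK_n=\bigoplus_t\cK_t$ and $\partial\cK_n=\bigoplus_t\partial\cK_t$. We obtain a category $\cU\supset\cE$ that represents the exact functors on $\cP$ and is generated by the image of $\cP$ under extensions and summands. All objects of $\cP$ have duals. Proposition~\ref{prop:monoidal} shows that $\ast_\cE\,\cC_i:=\cU$ is a tensor category with the required universal property.

The category $\cU_1$ is obtained by attaching $\bigoplus_i\cC_i$ along the faithful functor $\bigoplus_i\cE\to\cE$. So each $\cC_i$ is embedded, by Proposition~\ref{prop:glue}(b). For $\cE=\Vect$, the list of simple objects follows from Corollary~\ref{cor:tower} and Lemma~\ref{lem:cube}.
\end{proof}

Let $\cW$ be the additive and idempotent completion of the image of $\cP$ in $\ast_\cE\,\cC_i$. It is a pseudo-tensor category in the sense of \cite{CEOP}.

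\begin{corollary}\label{cor:env}
For every tensor category $\cT$, restriction identifies $\Tens(\ast_\cE\,\cC_i,\cT)$ with the faithful monoidal functors $\cW\to\cT$. That is, $\ast_\cE\,\cC_i$ is the weak abelian envelope of $\cW$.
\end{corollary}

\begin{proof}
A faithful monoidal functor on $\cW$ is faithful on each $\cC_i$, hence exact on each $\cC_i$ by \cite[Theorem~2.4.1]{CEOP}. So it restricts to an exact monoidal functor on $\cP$. Restriction from $\cW$ to $\cP$ is fully faithful, and tensor functors are faithful. The assertion now follows from Theorem~\ref{A}.
\end{proof}

\section{The universal tensor categories on one object}

To adjoin new simple objects, we need a universal object for each value of $N(X)$.

The continuants begin with $\EE_0(X)=\one$, $\EE_1(X)=X$ and $\EE_2(X)=[X^*\o X\to\one]$. Write $X^{*s}$ for the iterated duals of $X$, where $s\in\ZZ$. By \cite[Propositions~2.2.4 and~2.2.5]{CE}, for $m\ge1$ there are exact triangles
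\begin{gather}
\EE_{m+1}(X)\to X^{*m}\o\EE_m(X)\to\EE_{m-1}(X)\to,\label{t1}\\
\EE_{m+1}(X)\to\EE_m(X^*)\o X\to\EE_{m-1}(X^{**})\to,\label{t2}\\
\EE_{m-1}(X)^*\o\EE_{m+1}(X)\to\EE_m(X)^*\o\EE_m(X)\to\one\to,\label{t3}\\
\EE_{m+1}(X)\o\EE_{m-1}(X)^*\to\EE_m(X^*)\o{}^*\EE_m(X^*)\to\one\to,\label{t4}
\end{gather}
in which the maps to $\one$ are evaluations. The next lemma is essentially contained in \cite{CE} and \cite[Proposition~2.2]{FGH}. We include the proof because our targets need not be locally finite.

\begin{lemma}\label{lem:N}
Let $X\ne0$ be an object of a tensor category. For $m<N(X)$, the complex $\EE_m(X)$ has no cohomology outside degree $0$. Moreover, $N(X^*)=N(X)$.
\end{lemma}

\begin{proof}
The first assertion follows by induction from \eqref{t3}: the evaluation of a non-zero object is an epimorphism, and tensoring with a non-zero object is exact and faithful.

Suppose $N(X)=m+2$ is finite. By \eqref{t4}, the cohomology of $\EE_m(X^*)$ is a single object $K$ whose evaluation $K\o{}^*K\to\one$ is invertible. The corresponding coevaluation becomes invertible after tensoring with $K$, so $K$ is an invertible object. Then \eqref{t3} for $X^*$ shows that $\EE_{m-1}(X^*)$ or $\EE_{m+1}(X^*)$ is acyclic. Hence $N(X^*)\le N(X)$ for all $X$. Equality follows since $N(X^{**})=N(X)$.
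\end{proof}

We recall what we need from \cite{FGH}. Let $\cF$ be the universal pseudo-tensor category on an object $X_0$, and put $X_s=X_0^{*s}$. For a finite sequence $w$ of integers, let $X_w$ be the corresponding tensor product. Write $v\le w$ if $v$ arises from $w$ by repeatedly deleting two adjacent entries that differ by $1$. The abelian envelope $\cB$ of $\cF$ is a lower finite highest weight category for this order, with standard, costandard and simple objects $\Delta(w)$, $\nabla(w)$ and $L(w)$. Set
$$D_{s,m}=\Delta(s+m-1,\dots,s+1,s),\qquad U_{s,m}=\nabla(s,s+1,\dots,s+m-1).$$
The following statements are proved in \cite[Section~3]{FGH}.
\begin{enumerate}
\item[(B1)] The canonical functor $K^b(\cF)\to D^b(\cB)$ is a monoidal equivalence.
\item[(B2)] The object $D_{s,m}$ is simple and quasi-isomorphic to $\EE_m(X_s)$. We have $D_{s,m}^*\cong U_{s+1,m}$ and $U_{s,m}^*\cong D_{s+1,m}$.
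\item[(B3)] $\Delta(w)$ is the tensor product of the objects $D_{s,m}$ for the descending blocks of $w$. Likewise, $\nabla(w)$ is the tensor product of the objects $U_{s,m}$ for the ascending blocks.
\item[(B4)] $\Delta(w)$ has a finite coresolution that starts with $X_w$ and continues with sums of objects $X_v$ with $v<w$.
\item[(B5)] Evaluation at $X_0$ identifies $\Tens(\cB,\cT)$ with the groupoid of objects $X\in\cT$ with $N(X)=\infty$.
\end{enumerate}

Fix $3\le N<\infty$ and put $n=N-2$. The sequences with entries in $\{0,\dots,n\}$ form a lower set $\Lambda'$. Let $\cB'\subset\cB$ be the Serre subcategory generated by the $L(w)$ with $w\in\Lambda'$. Let $\cF'$ consist of the summands of direct sums of the $X_w$ with $w\in\Lambda'$.

By (B4) and induction on $w$, the category $\cF'$ is contained in $\cB'$. By (B1), (B4) and induction on $w$, every object of $\cB'$ is isomorphic in $D^b(\cB)$ to a bounded complex over $\cF'$. In particular, $\cB'$ is closed under tensor products. It is not closed under duals.

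\begin{definition}
Let $\cB_N$ be the quotient of $\cB'$ by the smallest Serre subcategory that contains $D_{0,n+1}$ and $U_{0,n+1}$ and is stable under tensoring with objects of $\cB'$ on either side. Set $\cB_\infty=\cB$.
\end{definition}

The category $\cB_N$ is locally finite and inherits a biexact tensor product. We denote objects of $\cB'$ and their images in $\cB_N$ by the same symbols.

\begin{lemma}\label{lem:functor}
Let $X$ be an object of an abelian rigid monoidal category $\cT$, whose unit need not be simple. Assume that for all $s\in\ZZ$, the complex $\EE_m(X^{*s})$ has no cohomology outside degree $0$ for $m\le n$ and is acyclic for $m=n+1$. Then there is an exact monoidal functor $\cB_N\to\cT$ sending $X_0$ to $X$.
\end{lemma}

\begin{proof}
We follow the argument of \cite[Theorem~2.4]{FGH}. By (B1), the functor $\cF\to\cT$ defined by $X$ induces a monoidal triangulated functor $F\colon D^b(\cB)\to D^b(\cT)$. The blocks of a sequence $w\in\Lambda'$ have length at most $n+1$. So $F\Delta(w)$ and $F\nabla(w)$ lie in $\cT$, by (B2) and (B3).

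Suppose that $FL(v)\in\cT$ for all $v<w$. The epimorphism $\Delta(w)\to L(w)$ shows that $FL(w)$ has cohomology only in degrees $-1$ and $0$. The monomorphism $L(w)\to\nabla(w)$ shows that it has cohomology only in degrees $0$ and $1$. By induction, $F$ restricts to an exact monoidal functor $\cB'\to\cT$. It kills $D_{0,n+1}$ and $U_{0,n+1}$, so it factors through $\cB_N$.
\end{proof}

\begin{theorem}\label{thm:BN}
For $3\le N\le\infty$, the category $\cB_N$ is a locally finite tensor category in which $X_0$ is simple and not isomorphic to $\one$. For every tensor category $\cT$, evaluation at $X_0$ identifies $\Tens(\cB_N,\cT)$ with the groupoid of non-zero objects $X\in\cT$ with $N(X)=N$.
\end{theorem}

\begin{proof}
For $N=\infty$ this is the result of \cite{FGH}. Let $N$ be finite.

We first show that $\cB_N\neq0$. Consider the multi-fusion category of $(n+1)\times(n+1)$ matrices of vector spaces. Let $X$ be the self-dual object whose dimension matrix is the adjacency matrix of a path. By \eqref{t1}, the Euler characteristics $M_m$ of the $\EE_m(X)$ satisfy $M_{m+1}=M_1M_m-M_{m-1}$. Hence $M_0,\dots,M_n$ are the fusion matrices of $\mathfrak{sl}_2$ at level $n$, which have no zero row or column, and $M_{n+1}=0$.

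If an object has no zero row or column, its evaluation is an epimorphism and tensoring with it is faithful. So the induction in Lemma~\ref{lem:N} applies to $X$, and Lemma~\ref{lem:functor} gives a functor on $\cB_N$. It shows that $D_{0,0}=\one$, $D_{0,1}=X_0$, \dots, $D_{0,n}$ are non-zero in $\cB_N$, hence simple, and that $X_0\not\cong\one$.

Next we prove rigidity. The triangles \eqref{t3} and \eqref{t4} for $X_0$, and the duals of those for $X_{-1}$, give short exact sequences in $\cB'$:
\begin{gather*}
0\to U_{1,n-1}\o D_{0,n+1}\to U_{1,n}\o D_{0,n}\to\one\to0,\\
0\to D_{0,n+1}\o U_{1,n-1}\to D_{1,n}\o U_{0,n}\to\one\to0,\\
0\to\one\to U_{0,n}\o D_{1,n}\to U_{0,n+1}\o D_{1,n-1}\to0,\\
0\to\one\to D_{0,n}\o U_{1,n}\to D_{1,n-1}\o U_{0,n+1}\to0.
\end{gather*}
Thus $D_{0,n}$ and $D_{1,n}$ are invertible in $\cB_N$. By \eqref{t1} and \eqref{t2}, we have in $\cB_N$
$$X_n\cong D_{0,n-1}\o D_{0,n}^{-1},\qquad X_0\cong D_{1,n}^{-1}\o D_{2,n-1}.$$
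Already in $\cB'$, the object $D_{0,n-1}$ has a left dual and $D_{2,n-1}$ has a right dual. So $X_n$ has a left dual and $X_0$ has a right dual in $\cB_N$. The remaining duals of $X_0,\dots,X_n$ exist in $\cB'$.

Hence all objects of $\cF'$ have both duals in $\cB_N$, and all bounded complexes over $\cF'$ have both duals as complexes over $\cB_N$. Since the tensor product is exact, cohomology is a monoidal functor from bounded complexes to graded objects. Every object of $\cB_N$ is the total cohomology of a bounded complex over $\cF'$. Therefore $\cB_N$ is rigid.

By construction and the first step, $N(X_0)=N$ in $\cB_N$. Tensor functors are exact and faithful, so they preserve this number. Conversely, every $X\in\cT$ with $N(X)=N$ is the image of $X_0$ under a tensor functor, by Lemmas~\ref{lem:N} and~\ref{lem:functor}.

Finally, let $G_1,G_2\colon\cB_N\to\cT$ be tensor functors. The morphisms of $\cF'$ are generated by the evaluations and coevaluations among $X_0,\dots,X_n$. So an isomorphism $G_1X_0\cong G_2X_0$ extends uniquely to a monoidal isomorphism on $\cF'$. By (B1), we can apply it termwise to complexes and take cohomology to extend it to $\cB'$, and hence to $\cB_N$. This extension is unique, because every object is a subquotient of an object of $\cF'$.
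\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\Omega=\Irr\cA\setminus\Irr\cA^\circ$. By Theorem~\ref{A}, we can form the coproduct $\cC'$ of $\cC$ and of one copy of $\cB_{\nu(L)}$ for each $L\in\Omega$. Let $Y_L\in\cC'$ be the generator of the factor indexed by $L$. The objects $Y_L$ are simple, pairwise non-isomorphic, and not in $\cC$.

Let $\cA'\subset\cA$ consist of the direct sums of an object of $\cA^\circ$ and of simple objects from $\Omega$. Then $\cA'\simeq\cA^\circ\oplus\bigoplus_{L\in\Omega}\Vect$, and $\cA'$ contains all simple objects of $\cA$. Extend $J$ to $J'\colon\cA'\to\cC'$ by $L\mapsto Y_L$. If $J$ is an embedding, so is $J'$.

Apply Theorem~\ref{thm:ext} to $J'$ and set $\cC\langle\cA,\nu\rangle=\cC'\langle\cA\rangle$. Tensor functors from this category to $\cT$ correspond to a tensor functor $F'\colon\cC'\to\cT$, an exact functor $G\colon\cA\to\cT$, and an isomorphism $G|_{\cA'}\cong F'J'$. By Theorems~\ref{A} and~\ref{thm:BN}, giving $F'$ amounts to giving $F=F'|_\cC$ and the objects $F'(Y_L)\cong GL$, subject only to $N(GL)=\nu(L)$. This is the asserted universal property.
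\end{proof}

\begin{remark}
The functor $\cF\to\cT$ defined by a non-zero object $X$ factors through a faithful functor $\cB_{N(X)}\to\cT$. Its kernel therefore depends only on $N(X)$. For example, in characteristic $p$ the generator of the higher Verlinde category $\mathrm{Ver}_{p^r}$, for $p^r\ge3$, has $N(X)=p^r$ by \cite{CE}. It satisfies the same linear relations between planar diagrams as any other object with this invariant.
\end{remark}

\begin{remark}
Let $H$ be a coalgebra, and take $\cA=\Comod H$, $\cA^\circ=0$ and $\cC=\Vect$. Put $\nu(L)=3$ if $\dim L=1$ and $\nu(L)=\infty$ otherwise. The forgetful functor of $\cA$ extends to a fibre functor on $\Vect\langle\cA,\nu\rangle$. The reconstruction argument of \cite[Remark~3.12]{FGH} identifies this category with the comodules of the free Hopf algebra with bijective antipode on $H$. In particular, Morita--Takeuchi equivalent coalgebras without group-like elements generate free Hopf algebras with bijective antipode whose comodule categories are monoidally equivalent.
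\end{remark}

\end{document}
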